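\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}

\newtheorem*{theorem}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\homeo}{Homeo}
\newcommand{\fcn}[2]{\mathcal{C}^{\dagger}(#2;C^{#1})}

\title{Automorphisms of smooth fine curve graphs via touching curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We give a short, elementary proof of Booth's theorem that every automorphism of the graph of essential $C^k$ curves on a closed oriented surface of genus at least 2 comes from a homeomorphism. The homeomorphism is read off directly from pairs of curves that touch at one point.
\end{abstract}

\section{Introduction}

Let $S_g$ be a closed, connected, oriented smooth surface of genus $g$, and let $1\leq k\leq\infty$. A simple closed curve in $S_g$ is called $C^k$ when it is a $C^k$ submanifold, and essential when it is not null-homotopic. The \emph{$C^k$-curve graph} $\fcn{k}{S_g}$ has one vertex for each essential simple closed $C^k$ curve and one edge for each disjoint pair of them.

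Write $\homeo^k(S_g)$ for the group of homeomorphisms $f$ of $S_g$ such that $f$ and $f^{-1}$ take every simple closed $C^k$ curve, essential or not, to a $C^k$ curve. This group acts on $\fcn{k}{S_g}$. We reprove the following result of Booth~\cite{Booth}.

\begin{theorem}
Let $g\geq 2$ and $1\leq k\leq\infty$. The homomorphism
$$\eta:\homeo^k(S_g)\rightarrow\aut\fcn{k}{S_g}$$
given by this action is an isomorphism.
\end{theorem}

The theorem is stated in \cite{Booth} for finite $k$; the case $k=\infty$ needs no extra work here. We use no earlier result about curve graphs, arc graphs, or mapping class groups. Besides basic differential topology and the classification of compact surfaces, we need one textbook fact: an essential simple closed curve in $S_g$ does not represent a proper power in $\pi_1(S_g)$ \cite[Proposition~1.4]{Primer}.

Section~\ref{related} describes the earlier proofs and the ideas we borrow, and Section~\ref{overview} summarizes the argument.

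\subsection{Related work}\label{related}

\subsubsection*{Automorphisms of fine curve graphs}

The model for all results of this kind is Ivanov's theorem \cite{Ivanov} that automorphisms of the classical curve graph come from mapping classes. Fine curve graphs, in which curves are not taken up to isotopy, were used by Bowden--Hensel--Webb \cite{BHW} to study diffeomorphism groups. Long--Margalit--Pham--Verberne--Yao \cite{LMPVY}, building on work of Farb--Margalit, proved the analogue of the Main Theorem for topological curves. They encode inessential curves by pairs of essential ones, extend each automorphism to a graph that includes the inessential curves, and recover points as limits of shrinking curves.

Booth \cite{Booth} carries out this plan for $C^k$ curves, where the encoding is considerably harder because corners are forbidden. The same plan is followed by Kimura--Kuno \cite{KK} for nonorientable surfaces, by Shapiro--Wadhwa--Wang--Zhang \cite{SWWZ} for planar surfaces, and by Booth--Nolte--Verberne \cite{BNV} for quasicircles.

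Le~Roux--Wolff \cite{LRW} instead represent a point by two curves that meet only there, as we do. Their curves cross, and they work in a different graph, where such pairs are among the edges. They compare these pairs by recognizing the topological types of 3-cliques.

\subsubsection*{Sides and surgeries}

Two of our tools are adapted from earlier work. The sides of a multicurve are detected in \cite[Lemma~2.3]{LMPVY}, and the test we use for this in Lemma~\ref{separation} appears in the proof of \cite[Proposition~2.1]{SWWZ}. Reducing intersections by surgery is a classical method; see Hatcher \cite{Hatcher}. The curves produced by our surgery are bicorns in the sense of Przytycki--Sisto \cite{PS}, and our algebraic selection of an essential one is in the spirit of Rasmussen's use of homology in \cite{Rasmussen}. We prove the versions that we need.

\subsection{Overview of the proof and paper outline}\label{overview}

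Let $\alpha$ be an automorphism of the graph and let $x\in S_g$. Take curves $a$ and $b$ that meet only at $x$ and do not cross, and take any point $z\in\alpha(a)\cap\alpha(b)$. The desired homeomorphism will send $x$ to $z$.

\subsubsection*{Step 1: Exchanging one curve}
In Section~\ref{sectionexchange}, we show that the set $\alpha(a)\cap\alpha(b)$ does not change when $b$ is exchanged for any other curve that touches $a$ at $x$ from the same side.

\medskip
\noindent\textit{Key difference: No configurations to recognize.} The proof in \cite{Booth} characterizes, in terms of the graph, homotopic curves, hulls, three kinds of subsurfaces, torus pairs, $k$-smooth pairs, and simple $k$-smooth pairs. We characterize only separation by a multicurve. We do not even need to know in advance that $\alpha(a)\cap\alpha(b)$ is a single point.

\subsubsection*{Step 2: Recovering points}
In Section~\ref{sectionpoints}, we take a curve $c$ that misses $x$ and make exchanges until one curve of the pair is disjoint from $c$. This shows that $\alpha(c)$ misses $z$. It follows that $\alpha$ matches the curves through $x$ with the curves through $z$.

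\medskip
\noindent\textit{Key difference: No auxiliary graphs.} One induction on an intersection number takes the place of the connectivity theorems for arc graphs. Since it produces points directly, the extended graph and its convergent sequences are not needed.

\subsubsection*{Step 3: Completing the proof}
In Section~\ref{sectionfinal}, we check that $x\mapsto z$ is an element of $\homeo^k(S_g)$ that induces $\alpha$.

\section{Exchanging touching curves}\label{sectionexchange}

From now on $S=S_g$ with $g\geq2$, and the word \emph{curve} by itself means a vertex of $\fcn{k}{S}$. Fix $\alpha\in\aut\fcn{k}{S}$ and write $c'=\alpha(c)$. Every curve is $c'$ for a unique $c$, and $c$ meets $d$ if and only if $c'$ meets $d'$.

\medskip
\noindent\textit{Collars and touching.} Flowing a curve $a$ along a smooth transverse vector field gives arbitrarily thin $C^k$ tubular neighborhoods $a\times[-1,1]$, with $a=a\times\{0\}$. We call the open annuli $a\times(0,1)$ and $a\times(-1,0)$ \emph{collars} of $a$, one on each \emph{side}.

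A curve $b$ \emph{touches $a$ at $x$} if $a\cap b=\{x\}$ and, near $x$, the set $b\setminus\{x\}$ lies on one side of $a$. We say that $b$ touches $a$ \emph{from} that side. By compactness, $b$ then misses every sufficiently thin collar on the other side. Touching is symmetric, since two curves with one common point touch exactly when their mod 2 intersection number is zero.

Given a collar $B$ of $a$ and a point $x\in a$, there is a curve through $x$ contained in $B\cup\{x\}$, namely the graph of a suitable $C^k$ function on $a$ that vanishes only at $x$. We call it a \emph{push-off of $a$ into $B$ pinned at $x$}. It touches $a$ at $x$.

\medskip
This section carries out Step 1 by proving the following.

\begin{prop}\label{exchange}
If $b_1$ and $b_2$ touch $a$ at the same point and from the same side, then
$$a'\cap b_1'=a'\cap b_2'.$$
\end{prop}

\noindent\textit{Multicurves.} A \emph{multicurve} $F$ is a nonempty finite union of pairwise disjoint curves. The images of these curves under $\alpha$ form a multicurve $F'$.

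\begin{lemma}\label{twopoints}
Let $F$ be a multicurve. Two points of $S\setminus F$, possibly equal, lie in the same component of $S\setminus F$ if and only if some curve disjoint from $F$ contains both.
\end{lemma}

\begin{proof}
A component $U$ of $S\setminus F$ contains a collar of some curve of $F$, so it contains a curve. The compactly supported diffeomorphisms of the connected surface $U$ act transitively on pairs of distinct points, so one of them moves this curve through any two given points of $U$. The converse holds because curves are connected.
\end{proof}

We say that $F$ \emph{separates} a curve $b$ from a curve $c$ if no component of $S\setminus F$ meets both $b$ and $c$. The two curves are allowed to meet $F$ and each other, but the definition forces $b\cap c\subset F$.

\begin{lemma}\label{separation}
A multicurve $F$ separates $b$ from $c$ if and only if $F'$ separates $b'$ from $c'$.
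\end{lemma}

\begin{proof}
By Lemma~\ref{twopoints}, $F$ separates $b$ from $c$ exactly when no curve disjoint from $F$ meets both $b$ and $c$. This condition is preserved by $\alpha$ and by $\alpha^{-1}$.
\end{proof}

\begin{figure}[h]
\centering
\begin{tikzpicture}
\small
\fill[gray!15] (-3,0) rectangle (3,-1.1);
\draw[thick] (-3,0)--(3,0) node[right]{$a$};
\draw[thick] (-3,-1.1)--(3,-1.1) node[right]{$d$};
\draw (-3,.7) parabola bend (0,0) (3,.7) node[right]{$b_1$};
\draw (-1.5,1.2) parabola bend (0,0) (1.5,1.2) node[right]{$b_2$};
\draw[dashed] (-3,-.55) parabola bend (0,0) (3,-.55) node[right]{$m$};
\fill (0,0) circle (1.5pt) node[above]{$x$};
\node at (0,-.7){$B$};
\end{tikzpicture}
\caption{The multicurve $a\cup d$ separates $m$ from $b_1$ and from $b_2$.}
\label{figcollar}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{exchange}]
Let $x$ be the point where the curves touch. Choose a collar $B$ of $a$ on the side opposite to the $b_i$, so thin that its closure meets each $b_i$ only at $x$. The boundary of $B$ is a multicurve $F=a\cup d$, and $B$ is a component of $S\setminus F$. Let $m$ be a push-off of $a$ into $B$ pinned at $x$, as in Figure~\ref{figcollar}. Then $F$ separates $m$ from each $b_i$. By Lemma~\ref{separation}, $F'$ separates $m'$ from each $b_i'$.

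Take a tubular neighborhood of $a'$ that misses $d'$. The curve $m'$ meets $a'$, and it is not contained in $a'$ because $m'\neq a'$. Being connected, it enters one of the two collars in this neighborhood; call that collar $E$. The component $U$ of $S\setminus F'$ containing $E$ meets $m'$, so $U$ misses $b_1'$ and $b_2'$.

Now let $z\in a'\cap b_1'$, and let $h'$ be a push-off of $a'$ into $E$ pinned at $z$. The only component of $S\setminus F'$ that meets $h'$ is $U$, so $F'$ separates $h'$ from $b_1'$. By Lemma~\ref{separation}, $F$ separates $h=\alpha^{-1}(h')$ from $b_1$, and therefore
$$h\cap b_1\subset F\cap b_1=\{x\}.$$
But $h$ meets $b_1$, since $h'$ meets $b_1'$ at $z$. Hence $x\in h$. Thus $h$ meets $b_2$, and so $h'$ meets $b_2'$. As $h'\subset U\cup\{z\}$ and $b_2'$ misses $U$, we conclude that $z\in b_2'$. This proves $a'\cap b_1'\subset a'\cap b_2'$, and the opposite inclusion follows by symmetry.
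\end{proof}

\section{Recovering points}\label{sectionpoints}

We turn to Step 2, which is the following proposition.

\begin{prop}\label{points}
Suppose that $a$ and $b$ touch at $x$, and let $z\in a'\cap b'$. Then a curve $c$ contains $x$ if and only if $c'$ contains $z$.
\end{prop}

The proof rests on a surgery that does not disturb a neighborhood of $x$. The two lemmas that describe it do not involve $\alpha$. The first one selects the arc along which we do surgery.

\begin{lemma}\label{bicorn}
Let $a$ and $c$ be transverse curves that meet in $n\geq2$ points, and let $x\in a\setminus c$. Then there are arcs $\sigma\subset c$ and $\tau\subset a$ with the same two endpoints such that $\sigma$ meets $a$ only at its endpoints, $x\in\tau$, and the simple closed curve $\sigma\cup\tau$ is essential.
\end{lemma}

\begin{proof}
Orient $c$. The points of $a\cap c$ cut it into consecutive arcs $\sigma_1,\ldots,\sigma_n$. Let $\tau_i$ be the arc of $a$ through $x$ with the same initial and terminal points as $\sigma_i$. Suppose that every $\sigma_i\cup\tau_i$ is null-homotopic. Then $c$ is homotopic to the loop $\tau_1\cdots\tau_n$, which lies in $a$. This loop passes through $x$ exactly $n$ times, so its degree as a map to the circle $a$ is congruent to $n$ mod 2.

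A loop in $a$ can be homotoped off $a$. So the mod 2 intersection number of $a$ and $c$ is zero, and $n$ is even. Thus $c$ is homotopic to an even power of $a$. This is impossible, because $c$ is neither null-homotopic nor a proper power.
\end{proof}

\begin{lemma}\label{surgery}
Let $a$ and $c$ be transverse curves that meet in $n\geq1$ points, let $x\in a\setminus c$, and choose a side of $a$. Then there is a curve $e$ that touches $a$ at $x$ from this side and satisfies one of the following:
\begin{enumerate}[noitemsep,topsep=2pt,label=$(\roman*)$]
\item $e$ is disjoint from $c$;
\item there is a curve $a_1$ that coincides with $a$ near $x$, meets $e$ only at $x$, is transverse to $c$, and meets $c$ in fewer than $n$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, set $\sigma=c$. If $n\geq2$, take $\sigma$ and $\tau$ from Lemma~\ref{bicorn}. In both cases $\Gamma=a\cup\sigma$ is a connected graph of Euler characteristic $-1$. Let $N$ be a regular neighborhood of $\Gamma$ with $C^k$ boundary, which along a short arc $I\subset a$ around $x$ has the form $I\times[-\varepsilon,\varepsilon]$. We take the positive side to be the chosen one. Let $d$ be the component of $\partial N$ that contains $I\times\{\varepsilon\}$.

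We claim that $d$ is essential. The surface $N$ is a one-holed torus or a pair of pants. In the first case, which includes $n=1$, the circle $d$ cuts $S$ into pieces of genus $1$ and $g-1\geq1$, so it is essential. (This is the only use of the hypothesis $g\geq2$.) In the second case, $\Gamma$ is a theta graph in a planar surface, so the three components of $\partial N$ run parallel to the three circles in $\Gamma$. Since $d$ runs along $\tau$, it is homotopic to $a$ or to $\sigma\cup\tau$, and both are essential.

Replace the segment $I\times\{\varepsilon\}$ of $d$ by the graph of a $C^k$ function $I\to[0,\varepsilon]$ that equals $\varepsilon$ near $\partial I$ and vanishes only at $x$. The result is a curve $e$ that touches $a$ from the chosen side, with $e\cap\Gamma=\{x\}$. In particular $e$ misses $\sigma$. If $n=1$, this is $(i)$.

Suppose that $n\geq2$. Choose a thin rectangle $R$ around $\sigma$, disjoint from $e$, in which $c$ is the horizontal midline and $a$ consists of two vertical segments through the endpoints of $\sigma$. The circle $\sigma\cup\tau$ meets $R$ in one arc, made of $\sigma$ and half of each vertical segment. Replace this arc by a $C^k$ arc, properly embedded in $R$, that agrees with it near its endpoints and meets the midline transversely in at most one point. We obtain a simple closed $C^k$ curve $a_1$, which is essential because it is homotopic to $\sigma\cup\tau$. Outside $R$ it coincides with $\tau$, so it coincides with $a$ near $x$ and meets $e$ only at $x$. It meets $c$ at most $n-2$ times outside $R$ and at most once in $R$. This is $(ii)$.
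\end{proof}

\begin{proof}[Proof of Proposition~\ref{points}]
Call a pair of curves $(u,v)$ \emph{marked} if $u$ and $v$ touch at $x$ and $z\in u'\cap v'$. The pair $(a,b)$ is marked. By Proposition~\ref{exchange}, a marked pair $(u,v)$ stays marked under either of the following moves:
\begin{enumerate}[noitemsep,topsep=2pt,label=(\arabic*)]
\item replace $v$ by a curve that touches $u$ at $x$ from the same side as $v$;
\item replace $u$ by a curve that coincides with $u$ near $x$ and meets $v$ only at $x$.
\end{enumerate}
For (2), note that the old and new curves touch $v$ from the same side.

Suppose first that $x\notin c$. The compact set $a\cap c$ misses $b$, so we can make $a$ transverse to $c$ by a perturbation supported away from $b$. This is a move of type (2). Hence there are marked pairs $(u,v)$ with $u$ transverse to $c$, and we choose one with $|u\cap c|$ minimal.

If $u$ misses $c$, then $u'$ misses $c'$, and so $z\notin c'$. Otherwise, apply Lemma~\ref{surgery} to $u$, $c$, and the side from which $v$ touches $u$. For the resulting curve $e$, the pair $(u,e)$ is marked by move (1). Alternative $(ii)$ of the lemma would contradict minimality, by move (2). So $e$ misses $c$. Then $e'$ misses $c'$, and again $z\notin c'$. We have shown that
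\begin{equation}\label{oneway}
z\in c'\ \Longrightarrow\ x\in c\qquad\text{for every curve }c.\tag{$*$}
\end{equation}

Now suppose that $z\notin c'$. By Lemma~\ref{twopoints}, some curve $d'$ contains $z$ and misses $c'$. Then $d$ misses $c$, and $x\in d$ by \eqref{oneway}. Thus $x\notin c$.
\end{proof}

\section{Finishing the proof}\label{sectionfinal}

It remains to assemble the points given by Proposition~\ref{points} into a homeomorphism.

\begin{proof}[Proof of Main Theorem]
Every point $x\in S$ is the intersection of two touching curves: take a curve through $x$ and a push-off pinned at $x$. So a point is determined by the set of curves that contain it. In particular, a homeomorphism that preserves every curve is the identity, and $\eta$ is injective. For surjectivity, we construct an element of $\homeo^k(S)$ that induces $\alpha$.

\medskip
\noindent\textit{The bijection.} If $a$ and $b$ touch at $x$, then $a'\cap b'$ is nonempty. So Proposition~\ref{points} gives a point $f(x)$, necessarily unique, such that
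$$x\in c\iff f(x)\in c'\qquad\text{for every curve }c.$$
The same construction applies to $\alpha^{-1}$, and by uniqueness it gives an inverse of $f$. Thus $f$ is a bijection of $S$ with $f(c)=c'$ for every curve $c$.

\medskip
\noindent\textit{Continuity.} For any multicurve $F$, Lemma~\ref{twopoints} shows that $f$ takes each component of $S\setminus F$ onto a component of $S\setminus F'$. The interior of a tubular neighborhood of a curve is a component of the complement of its boundary, so its image under $f$ is open.

Let $W\subset S$ be open, let $x\in W$, and let $a$ and $b$ touch at $x$. By compactness, the interiors $A$ and $B$ of sufficiently thin tubular neighborhoods of $a$ and $b$ satisfy $A\cap B\subset W$. Then $f(A)\cap f(B)=f(A\cap B)$ is an open subset of $f(W)$ containing $f(x)$. Hence $f$ is an open map. The same holds for $f^{-1}$, so $f$ is a homeomorphism.

\medskip
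\noindent\textit{Regularity.} We already know that $f$ takes essential $C^k$ curves to $C^k$ curves. Let $\gamma$ be an inessential simple closed $C^k$ curve and let $x\in\gamma$. Choose an essential curve outside the disk bounded by $\gamma$. Take its band sum with $\gamma$ along a band that misses $x$, and round the corners. This gives an essential $C^k$ curve $c$ that coincides with $\gamma$ near $x$. Then $f(\gamma)$ coincides with the $C^k$ curve $c'$ near $f(x)$. Since $x$ was arbitrary, $f(\gamma)$ is a $C^k$ submanifold. The same argument applies to $f^{-1}$. Therefore $f\in\homeo^k(S)$ and $\eta(f)=\alpha$.
\end{proof}

\end{document}
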